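\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\hT}{\hat{\mathsf{T}}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{Disk counting statistics near two hard edges: \\ a short proof via hazard rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Mittag-Leffler ensemble of $n$ points with an annular hard wall. Ameur, Charlier, Cronvall and Lenells showed that, for disks whose boundaries lie within $\bigO(\frac1n)$ of the wall, the logarithm of the joint moment generating function of the disk counts equals
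\begin{align*}
C_{1}n + C_{2}\ln n + C_{3} + \mathcal{F}_{n} + \frac{C_{4}}{\sqrt{n}}
\end{align*}
up to an error $\bigO(n^{-3/5})$, where $\mathcal{F}_n$ is the logarithm of a ratio of theta functions. We give a short, self-contained proof, which recovers all the coefficients and reduces the error to $\bigO(\frac{\ln n}{n})$. At each edge the problem depends on a single non-elementary function, the hazard rate of the gamma distribution. We only need its leading Gaussian approximation, because the one integral that is sensitive to the next order is determined by a telescoping identity.
\end{abstract}

\section{Introduction and statement of results}

Precise asymptotics are now available for the counting statistics of many rotation-invariant point processes in the plane. See \cite{FL,C1,CL} for the bulk and the soft edge, and \cite{ACCL1} for a hard edge bounding a connected droplet. The case where a hard wall cuts the droplet in two was solved by Ameur, Charlier, Cronvall and Lenells \cite{ACCL2}. The purpose of this paper is to give a simpler proof of their main theorem. We begin by recalling the model.

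\medskip
Fix $b>0$, $\alpha>-1$ and $0<\rho_1<\rho_2<b^{-\frac1{2b}}$. Let $z_1,\dots,z_n\in\C$ be random points with density
\begin{align}\label{density}
\frac{1}{n!\mathcal{Z}_n}\prod_{1\le j<k\le n}|z_k-z_j|^2\prod_{j=1}^n |z_j|^{2\alpha}e^{-n|z_j|^{2b}}\,\mathbf{1}_{\{|z_j|\notin(\rho_1,\rho_2)\}} .
\end{align}
This is the Mittag-Leffler ensemble conditioned to leave the annulus $\rho_1<|z|<\rho_2$ empty. We write
\begin{align*}
c_1=\rho_1^{2b},\quad c_2=\rho_2^{2b},\quad L=\ln\frac{\rho_2}{\rho_1},\quad \sigma_\star=\frac{c_2-c_1}{2L},\quad \sigma_1=\sigma_\star-bc_1,\quad \sigma_2=bc_2-\sigma_\star .
\end{align*}
Since $\sigma_\star/b$ is the logarithmic mean of $c_1$ and $c_2$, both $\sigma_1$ and $\sigma_2$ are positive. They are the masses that the equilibrium measure places on the two hard edges \cite{ACCL2}, although we will not use this fact.

Let $\mathrm{N}(r)=\#\{j:|z_j|<r\}$. Fix an integer $m\ge1$ and numbers $t_1>\dots>t_m\ge0$ and $0\le t_{m+1}<\dots<t_{2m}$. The object of study is
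\begin{align}\label{def En}
\mathcal{E}_n=\E\bigg[\prod_{\ell=1}^{2m}e^{u_\ell \mathrm{N}(r_\ell)}\bigg],\qquad
r_\ell=\begin{cases}\rho_1\big(1-\frac{t_\ell}{n}\big)^{\frac1{2b}}, & 1\le\ell\le m,\\[2pt] \rho_2\big(1+\frac{t_\ell}{n}\big)^{\frac1{2b}}, & m<\ell\le 2m.\end{cases}
\end{align}

We keep the notation of \cite{ACCL2}, but suppress the dependence on $\vec t$ and $\vec u$. Put $\Omega_\ell=e^{u_\ell+\dots+u_{2m}}$, $\Omega_{2m+1}=1$, $\Omega=\Omega_1$ and $\omega_\ell=\Omega_\ell-\Omega_{\ell+1}$, and let
\begin{align*}
&\T_p(x)=\sum_{\ell=1}^m\omega_\ell t_\ell^p e^{-\frac{t_\ell}{b}(x-bc_1)}, && \hT_p(x)=\sum_{\ell=m+1}^{2m}\omega_\ell t_\ell^p e^{-\frac{t_\ell}{b}(bc_2-x)},\\
&\phi_1(x)=1+\T_0(x)+\hT_0(bc_2), && \phi_2(x)=1-\hT_0(x)+\hT_0(bc_2),\\
&f(x)=-\frac{\big(\frac{bc_1}{x-bc_1}+\frac\alpha b\big)\T_1(x)+\frac{x}{2b}\T_2(x)}{\phi_1(x)}, && \hat f(x)=\frac{\big(\frac{bc_2}{bc_2-x}-\frac\alpha b\big)\hT_1(x)+\frac{x}{2b}\hT_2(x)}{\phi_2(x)}.
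\end{align*}
We also need $\sQ=\phi_1(\sigma_\star)/\phi_2(\sigma_\star)$, the theta function $\theta(z;\tau)=\sum_{\ell\in\mathbb{Z}}e^{\pi i\ell^2\tau+2\pi i\ell z}$, and the constant
\begin{align}\label{def I}
\mathcal{I}=\int_{-\infty}^{\infty}\bigg\{\frac{y\,e^{-y^2}}{\sqrt\pi\,\mathrm{erfc}(y)}-\mathbf{1}_{\{y>0\}}\Big(y^2+\frac12\Big)\bigg\}dy .
\end{align}

Fix $x_1,\dots,x_{2m}\in\R$. Throughout, $\vec u$ ranges over the polydisk
\begin{align*}
\mathcal{U}=\big\{\vec u\in\C^{2m}:|u_\ell-x_\ell|\le\tfrac1{4m}\text{ for all }\ell\big\}.
\end{align*}
By an \emph{average} we mean a number $1+\sum_{\ell=1}^{2m}\omega_\ell\pi_\ell$ with $0\le\pi_1\le\dots\le\pi_{2m}\le1$. Examples are $1$, $\Omega$, and $\phi_1(x)$, $\phi_2(x)$ for $x\in[bc_1,bc_2]$. The following observation, proved in Appendix \ref{app:average}, lets us work with principal logarithms.

\begin{lemma}\label{lemma:average}
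There is a compact convex set $\mathcal{K}\subset\{\zeta:\re\zeta>0\}$ which, for every $\vec u\in\mathcal{U}$, contains all quotients of two averages. Moreover, $\ln\Omega=u_1+\dots+u_{2m}$.
\end{lemma}

The result to be proved is \cite[Theorem 1.2]{ACCL2}, with a smaller error term.

\begin{theorem}\label{thm:main}
As $n\to+\infty$, uniformly for $\vec u\in\mathcal{U}$,
\begin{align}\label{main}
\mathcal{E}_n=\exp\bigg(C_1n+C_2\ln n+C_3+\mathcal{F}_n+\frac{C_4}{\sqrt n}+\bigO\Big(\frac{\ln n}{n}\Big)\bigg),
\end{align}
where
\begin{align*}
C_1={}&bc_1\ln\Omega+\int_{bc_1}^{\sigma_\star}\ln\phi_1(x)\,dx+\int_{\sigma_\star}^{bc_2}\ln\phi_2(x)\,dx,\\
C_2={}&-\frac{bc_1}{2}\frac{\T_1(bc_1)}{\Omega}+\frac{bc_2}{2}\hT_1(bc_2),\\
C_3={}&-\frac12\ln\Omega-\bigg(\alpha-\frac{2\ln(\sigma_2/\sigma_1)+\ln\sQ}{4L}\bigg)\ln\sQ\\
&+\int_{bc_1}^{\sigma_\star}\bigg\{f(x)+\frac{bc_1\T_1(bc_1)}{\Omega\,(x-bc_1)}\bigg\}dx+\int_{\sigma_\star}^{bc_2}\bigg\{\hat f(x)-\frac{bc_2\hT_1(bc_2)}{bc_2-x}\bigg\}dx\\
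&+bc_1\frac{\T_1(bc_1)}{\Omega}\ln\frac{b\rho_1^b}{\sqrt{2\pi}\,\sigma_1}-bc_2\hT_1(bc_2)\ln\frac{b\rho_2^b}{\sqrt{2\pi}\,\sigma_2},\\
C_4={}&\sqrt2\,\mathcal{I}b\bigg(\rho_1^{3b}\frac{\T_2(bc_1)}{\Omega}-\rho_1^b\frac{\T_1(bc_1)}{\Omega}-\rho_1^{3b}\frac{\T_1(bc_1)^2}{\Omega^2}
-\rho_2^{3b}\hT_2(bc_2)-\rho_2^b\hT_1(bc_2)-\rho_2^{3b}\hT_1(bc_2)^2\bigg),\\
\mathcal{F}_n={}&\ln\frac{\theta\big(\sigma_\star n+\frac12-\alpha+\frac{\ln(\sigma_2/\sigma_1)+\ln\sQ}{2L};\frac{\pi i}{L}\big)}{\theta\big(\sigma_\star n+\frac12-\alpha+\frac{\ln(\sigma_2/\sigma_1)}{2L};\frac{\pi i}{L}\big)}.
\end{align*}
\end{theorem}

Neither $\mathcal{E}_n$ nor the ratio of theta functions vanishes on $\mathcal{U}$, as the proof will show. For $\ln\mathcal{E}_n$ and $\mathcal{F}_n$ we take the analytic branches that are real for real $\vec u$, and we prove \eqref{main} for these logarithms. The error term is then analytic in $\vec u$, so Cauchy's estimates give the following. At $\vec u=\vec 0$ it yields the asymptotics of all joint cumulants.

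\begin{corollary}\label{cor}
For all integers $k_1,\dots,k_{2m}\ge0$ and all $\vec u\in\R^{2m}$,\footnote{In the arXiv version of \cite[Theorem 1.2]{ACCL2}, the term $\mathcal{F}_n$ is missing from this display. This is a misprint: the term is present in the corollary on cumulants which is deduced from it there.}
\begin{align*}
\partial_{u_1}^{k_1}\cdots\partial_{u_{2m}}^{k_{2m}}\bigg\{\ln\mathcal{E}_n-\Big(C_1n+C_2\ln n+C_3+\mathcal{F}_n+\frac{C_4}{\sqrt n}\Big)\bigg\}=\bigO\Big(\frac{\ln n}{n}\Big).
\end{align*}
\end{corollary}

\begin{remark}[Earlier proofs]
The proof in \cite{ACCL2}, which builds on \cite{C1,C2,ACCL1}, divides a sum of $n$ terms into eleven ranges. It inserts several orders of the uniform expansion of the incomplete gamma function \cite{Temme}, and then checks that the dependence on the cutoffs cancels. The error $\bigO(n^{-3/5})$ results from the choice $M=n^{1/10}$ of one of these cutoffs.

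Noda \cite{Noda} has recently treated general smooth radial potentials and several regimes at once, again by a division into ranges. His assumptions exclude $|z|^{2b}$ for $b\ne1$, and his expansions stop at the term of order $1$. For a single hard edge, Berezin \cite{Berezin} avoids precise asymptotics by comparing the rescaled logarithms of the moduli with exponential random variables. This gives functional central limit theorems, rather than an expansion such as \eqref{main}.
\end{remark}

\begin{remark}[Borrowed ideas]
The product formula \eqref{product} below expresses Kostlan's observation \cite{Kostlan} that the moduli behave as independent random variables, and it is also the starting point of \cite{ACCL2}. Cutting the product near $j=\sigma_\star n$, and recognizing $\theta$ through Jacobi's triple product, are taken from \cite{C2,ACCL2}. Our first approximation $h(\xi)\approx\max(\xi,0)$ corresponds to the exponential approximation of \cite{Berezin}. Lemma \ref{lemma:convex} uses a classical argument from reliability theory \cite{BMP}, and its Gaussian analogue goes back to Sampford \cite{Sampford}. Lemma \ref{lemma:gauss} is Laplace's method at leading order; see \cite{AFLS} for Laplace's method at hard walls. The simplification comes from the exact formula \eqref{Sk exact} and from Lemma \ref{lemma:key}.
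\end{remark}

\medskip\noindent\textbf{Outline of proof.}
The random variable in \eqref{def En} equals $\prod_{j=1}^n\omega(n|z_j|^{2b})$, where
\begin{align*}
\omega(v)=1+\sum_{\ell=1}^{2m}\omega_\ell\mathbf{1}_{\{v<nr_\ell^{2b}\}}.
\end{align*}
For a radial weight $w$, expanding the Vandermonde determinant and integrating over the angles gives
\begin{align*}
\int_{\C^n}\prod_{j<k}|z_k-z_j|^2\prod_{j=1}^n w(|z_j|)\,d^2z_j=n!\prod_{j=1}^n2\pi\int_0^\infty r^{2j-1}w(r)\,dr .
\end{align*}
Let $V_j$ have the gamma density $v^{a_j-1}e^{-v}/\Gamma(a_j)$, where $a_j=\frac{j+\alpha}{b}$. The substitution $v=nr^{2b}$ then yields
\begin{align}\label{product}
\mathcal{E}_n=\prod_{j=1}^n\E\big[\omega(V_j)\,\big|\,V_j\notin(c_1n,c_2n)\big]=\prod_{j=1}^n\frac{A_j+q_jB_j}{1+q_j},
\end{align}
where
\begin{align*}
A_j=\E[\omega(V_j)\,|\,V_j\le c_1n],\qquad B_j=\E[\omega(V_j)\,|\,V_j\ge c_2n],\qquad q_j=\frac{\PP(V_j\ge c_2n)}{\PP(V_j\le c_1n)}.
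\end{align*}
Since $r_1\le\dots\le r_{2m}$, every expectation of $\omega$ is an average, so Lemma \ref{lemma:average} applies to it. Let
\begin{align*}
J=\lfloor\sigma_\star n\rfloor,\qquad \vartheta=J+\tfrac12+\alpha-\sigma_\star n=\bigO(1).
\end{align*}
We factor out $A_j$ for $j\le J$ and $B_j$ for $j>J$, and obtain
\begin{align}\label{split}
\ln\mathcal{E}_n=J\ln\Omega+S_1+S_2+S_3,
\end{align}
where
\begin{align*}
S_1=\sum_{j=1}^J\ln\frac{A_j}{\Omega},\qquad S_2=\sum_{j=J+1}^n\ln B_j,\qquad
S_3=\sum_{j=1}^J\ln\frac{1+q_jB_j/A_j}{1+q_j}+\sum_{j=J+1}^n\ln\frac{1+q_j^{-1}A_j/B_j}{1+q_j^{-1}}.
\end{align*}
The sums $S_1$ and $S_2$ involve one edge each, and we treat them together. Their terms are exactly of the form $\ln(1+hK_n)$, where $K_n$ is elementary and $h$ is a hazard rate that does not depend on $\vec t$ or $\vec u$. Since $h$ is convex, one application of the midpoint rule turns the sum into an integral. The leading approximation of $h$ determines this integral to the required accuracy, apart from a multiple of $\int h$. We find $\int h$ by applying the same expansion to a second integral of the same form, which telescopes. Finally, the terms of $S_3$ decay geometrically away from $j=J$ and produce the theta function.

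\section{Proof of Theorem \ref{thm:main}}

From now on $n$ is large, and all estimates are uniform for $\vec u\in\mathcal{U}$. We write $y_\pm=\max(\pm y,0)$. Fix an edge $k\in\{1,2\}$ and set
\begin{align*}
\epsilon=(-1)^k,\qquad c=c_k,\qquad z=cn,\qquad \nu=\sqrt{c/n},\qquad \xi_\star=\sigma_k/b .
\end{align*}
Let $V$ be a gamma variable of shape $a>0$. We parametrize $a$ by $\xi$ or by $y$, where
\begin{align*}
a=n(c-\epsilon\xi),\qquad y=\xi/\nu,
\end{align*}
and we only consider values of $\xi$ for which $a>0$. Define
\begin{align}\label{def h}
P(\xi)=\PP\big(\epsilon(V-z)\ge0\big),\qquad h(\xi)=\frac{z^ae^{-z}}{n\,\Gamma(a)P(\xi)}.
\end{align}
Thus $h$ is, up to the factor $c$, the hazard rate of $\epsilon V$ at $\epsilon z$. The substitution $v=z(1+\epsilon s/n)$ gives
\begin{align*}
\PP\big(\epsilon(V-z)\le ct_\ell\,\big|\,\epsilon(V-z)\ge0\big)=h(\xi)\int_0^{t_\ell}\Big(1+\frac{\epsilon s}{n}\Big)^{a-1}e^{-\epsilon cs}\,ds .
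\end{align*}
If $k=1$, let $\sum_\ell$ run over $1\le\ell\le m$ and put $w_\ell=-\omega_\ell/\Omega$. If $k=2$, let it run over $m<\ell\le2m$ and put $w_\ell=\omega_\ell$. For these $\ell$ we have $nr_\ell^{2b}=z+\epsilon ct_\ell$. Hence, with
\begin{align}\label{def Kn}
K_n(\xi)=\sum_\ell w_\ell\int_0^{t_\ell}\Big(1+\frac{\epsilon s}{n}\Big)^{a-1}e^{-\epsilon cs}\,ds,
\end{align}
the function $1+hK_n$ equals $\E[\omega(V)\,|\,V\le z]/\Omega$ if $k=1$, and $\E[\omega(V)\,|\,V\ge z]$ if $k=2$. In particular it takes values in $\mathcal{K}$, and
\begin{align}\label{Sk exact}
S_k=\sum_j\ln\big(1+h(\xi_j)K_n(\xi_j)\big),\qquad \xi_j=\epsilon\Big(c-\frac{j+\alpha}{bn}\Big),
\end{align}
where $1\le j\le J$ if $k=1$, and $J<j\le n$ if $k=2$.

To study $h$, we substitute $v=ze^{\eta s}$ with $\eta=\epsilon/\sqrt z$ in the integral defining $P$. This gives
\begin{align}\label{def M}
h(\xi)=\frac{\nu}{M(y)},\qquad M(y)=\int_0^\infty e^{-ys-\psi(s)}\,ds,\qquad \psi(s)=\frac{e^{\eta s}-1-\eta s}{\eta^2}.
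\end{align}
Note that $\psi$ is convex and $\psi(0)=0$.

\begin{lemma}\label{lemma:convex}
We have $0<h'\le1$ and $h''\ge0$.
\end{lemma}
\begin{proof}
Let $X$ have the density $p(s)=e^{-ys-\psi(s)}/M(y)$ on $[0,\infty)$. Differentiating \eqref{def M}, we find
\begin{align*}
h'=p(0)\,\E X,\qquad \nu h''=p(0)\big(2(\E X)^2-\E X^2\big).
\end{align*}
Let $\Phi(s)=\PP(X>s)$. Since $\ln p$ is concave, $\Phi(s)/p(s)=\int_0^\infty p(s+t)/p(s)\,dt$ is nonincreasing. Hence $\ln\Phi$ is concave. It vanishes at $0$ with slope $-p(0)$, so $\Phi(s)\le e^{-p(0)s}$ and $\Phi(s+t)\le\Phi(s)\Phi(t)$. Integrating these two inequalities gives $p(0)\E X\le1$ and $\frac12\E X^2\le(\E X)^2$.
\end{proof}

Replacing $\psi(s)$ by $s^2/2$ in \eqref{def M} gives the Gaussian Mills ratio $M_0(y)=\int_0^\infty e^{-ys-s^2/2}ds$. Put
\begin{align*}
R_n(\xi)=h(\xi)-\xi_+,\qquad R(y)=\frac{1}{M_0(y)}-y_+,\qquad U_1(y)=yR(y)-\mathbf{1}_{\{y>0\}},\qquad U_2(y)=R(y)^2+2y_-R(y).
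\end{align*}
We check in Appendix \ref{app:gauss} that
\begin{align}\label{gauss facts}
R=\bigO\Big(\frac1{1+|y|}\Big),\qquad U_1,U_2=\bigO\Big(\frac1{1+y^2}\Big),\qquad \int_\R U_1\,dy=-\int_\R U_2\,dy=\kappa:=2\sqrt2\,\mathcal{I}.
\end{align}

\begin{lemma}\label{lemma:gauss}
Uniformly in $\xi$,
\begin{align}\label{Rn}
R_n(\xi)=\nu R(y)+\bigO\Big(\frac{\nu^2}{1+y^2}\Big),\qquad\text{and hence}\qquad R_n(\xi)=\bigO\Big(\frac{\nu}{1+|y|}\Big).
\end{align}
Moreover, $h(\xi)=\bigO(\nu e^{y})$ for $\xi\le0$.
\end{lemma}
\begin{proof}
On $[0,2]$, both $\psi(s)$ and $s^2/2$ are bounded. Restricting the integrals to $[0,\frac1{1+y}]$ if $y\ge0$, and to $[1,2]$ if $y\le0$, we get
\begin{align}\label{lower}
\frac1{M(y)}+\frac1{M_0(y)}=\begin{cases}\bigO(1+y), & y\ge0,\\ \bigO(e^y), & y\le0.\end{cases}
\end{align}
This proves the last claim. Since $|\eta|=\nu/c$, it remains to show that
\begin{align}\label{goal}
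\Big|\frac1M-\frac1{M_0}\Big|=\frac{|M-M_0|}{MM_0}=\bigO\Big(\frac{|\eta|}{1+y^2}\Big).
\end{align}
Let $s_0=|\eta|^{-1/3}$. For $s\le s_0$ we have $\psi(s)=s^2/2+\bigO(|\eta|s^3)$ and $|\eta|s^3\le1$. For $s\ge s_0$ we have $|\eta|s^3\ge1$, and by convexity both $\psi(s)$ and $s^2/2$ are at least $s_0s/3$. Therefore
\begin{align}\label{compare}
e^{-\psi(s)}-e^{-s^2/2}=\bigO\Big(|\eta|s^3\big(e^{-s^2/2}+e^{-s_0s/3}\big)\Big),\qquad s\ge0 .
\end{align}
If $y\ge0$, we bound the right side by $\bigO(|\eta|s^3e^{-s})$ and get $M-M_0=\bigO(|\eta|(1+y)^{-4})$. If $-s_0/4\le y\le0$, then \eqref{compare} gives
\begin{align*}
M-M_0=\bigO\big(|\eta|(1+|y|)^3e^{y^2/2}\big)=\bigO\big(|\eta|(1+|y|)^3M_0\big).
\end{align*}
In both cases \eqref{goal} follows from \eqref{lower}. If $y\le-s_0/4$, then $e^y=\bigO(|y|^{-5})=\bigO(|\eta|y^{-2})$, and \eqref{lower} alone suffices.
\end{proof}

Let $I=[-\xi_0,\xi_\star]$, where $\xi_0=\frac12\min\{c_1,\frac1b-c_2\}$. For either edge, $c-\epsilon\xi>0$ on $I$. The next lemma is the main step of the proof.

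\begin{lemma}\label{lemma:key}
Let $K\in C^2(I)$ satisfy $\re(1+\xi_+K(\xi))>0$ on $I$. Then
\begin{align*}
n\int_I\ln(1+hK)\,d\xi={}&n\int_0^{\xi_\star}\ln(1+\xi K)\,d\xi+cK(0)\ln\frac{\sqrt{2\pi}\,\xi_\star}{\nu}+c\int_0^{\xi_\star}\Big(\frac{K}{1+\xi K}-K(0)\Big)\frac{d\xi}{\xi}\\
&+\frac{\kappa\nu}{2}\big(2cK'(0)-cK(0)^2-\epsilon K(0)\big)+\bigO\Big(\frac{\ln n}{n}\Big).
\end{align*}
The error is uniform in $K$ as long as $\|K\|_{C^2}$ stays bounded and $\re(1+\xi_+K)$ stays away from $0$.
\end{lemma}
\begin{proof}
\emph{Step 1: expansion up to one unknown integral.} Let $\varphi=K/(1+\xi_+K)$, so that
\begin{align*}
1+hK=(1+\xi_+K)(1+R_n\varphi).
\end{align*}
The function $\varphi$ is $C^2$ on each side of $0$. Its left and right derivatives at $0$ are $K'(0)$ and $K'(0)-K(0)^2$. Thus $\varphi+K(0)^2\xi_-$ has a Lipschitz derivative, and we can write
\begin{align*}
\varphi(\xi)=K(0)+\xi g(\xi)-K(0)^2\xi_-,\qquad g\text{ Lipschitz},\qquad g(0)=K'(0)-K(0)^2.
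\end{align*}
By Taylor's formula and \eqref{Rn},
\begin{align*}
\ln(1+R_n\varphi)&=K(0)R_n+\xi R_ng-\tfrac12K(0)^2\big(R_n^2+2\xi_-R_n\big)+\bigO\big(|\xi|R_n^2+|R_n|^3\big)\\
&=K(0)R_n+\nu^2\Big(g(\xi)\mathbf{1}_{\{\xi>0\}}+g(\xi)U_1(y)-\tfrac12K(0)^2U_2(y)\Big)+\bigO\Big(\frac{\nu^3}{1+|y|}\Big).
\end{align*}
Since $g(\xi)-g(0)=\bigO(\nu|y|)$, we may replace $g(\xi)U_1(y)$ by $g(0)U_1(y)$ within the same error. We now integrate over $I$, with $d\xi=\nu\,dy$. The error contributes $\bigO(\nu^4\ln n)$, and extending the integrals of $U_1$ and $U_2$ to $\R$ costs $\bigO(\nu^4)$. By \eqref{gauss facts} and $n\nu^2=c$, we obtain
\begin{align}\label{step1}
n\int_I\ln\frac{1+hK}{1+\xi_+K}\,d\xi=K(0)\,n\!\int_IR_n\,d\xi+c\int_0^{\xi_\star}g\,d\xi+c\kappa\nu\Big(K'(0)-\frac{K(0)^2}{2}\Big)+\bigO\Big(\frac{\ln n}{n}\Big).
\end{align}

\emph{Step 2: the unknown integral.} Since $\int_IR_n\,d\xi$ does not depend on $K$, it can be read off from a single example. We take $K_*(\xi)=\epsilon/(c-\epsilon\xi)$. Then $K_*(0)=\epsilon/c$ and $K_*'(0)=1/c^2$. For $\xi>0$ we have $1+\xi K_*=z/a$, so $\varphi=\epsilon/c$ and $g=0$ there. If $Y$ denotes the left side of \eqref{step1} for $K=K_*$, then
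\begin{align}\label{Y1}
Y=\frac{\epsilon}{c}\,n\!\int_IR_n\,d\xi+\frac{\kappa\nu}{2c}+\bigO\Big(\frac{\ln n}{n}\Big).
\end{align}
On the other hand, replacing $\xi$ by $\xi-\frac\epsilon n$ replaces $a$ by $a+1$, and an integration by parts gives $P(\xi-\frac\epsilon n)=P(\xi)+\epsilon z^ae^{-z}/\Gamma(a+1)$. In view of \eqref{def h}, this means that
\begin{align*}
1+hK_*=\frac{P(\xi-\frac\epsilon n)}{P(\xi)},\qquad \frac{1+hK_*}{1+\xi K_*}=\frac{h(\xi)}{h(\xi-\frac\epsilon n)}.
\end{align*}
We use the first identity for $\xi<0$ and the second for $\xi>0$. The integral telescopes, leaving three oriented integrals:
\begin{align*}
Y=n\int_{-\xi_0-\epsilon/n}^{-\xi_0}\ln P\,d\xi-n\int_{-\epsilon/n}^{0}\ln(hP)\,d\xi+n\int_{\xi_\star-\epsilon/n}^{\xi_\star}\ln h\,d\xi .
\end{align*}
In the first, $P=1+\bigO(\frac1n)$ by Chebyshev's inequality, because $\epsilon(V-z)$ has mean $-n\xi$ and variance $a=\bigO(n)$. In the second, $a\in[z,z+1]$, so Stirling's formula gives $hP=\frac{z^ae^{-z}}{n\Gamma(a)}=\frac{\nu}{\sqrt{2\pi}}(1+\bigO(\frac1n))$. In the third, $h=\xi_\star+\bigO(\frac1n)$ by \eqref{Rn}. Hence $Y=\epsilon\ln(\sqrt{2\pi}\,\xi_\star/\nu)+\bigO(\frac1n)$, and \eqref{Y1} becomes
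\begin{align*}
n\int_IR_n\,d\xi=c\ln\frac{\sqrt{2\pi}\,\xi_\star}{\nu}-\frac{\epsilon\kappa\nu}{2}+\bigO\Big(\frac{\ln n}{n}\Big).
\end{align*}
Inserting this in \eqref{step1} proves the lemma.
\end{proof}

We can now evaluate $S_1$ and $S_2$. Let
\begin{align*}
W_p(\xi)=\sum_\ell w_\ell t_\ell^pe^{-t_\ell\xi},\qquad G(\xi)=1+W_0(0)-W_0(\xi).
\end{align*}
In terms of the variable $x=b(c-\epsilon\xi)$, these are the functions of the introduction:
\begin{align}\label{dictionary}
W_p=-\frac{\T_p(x)}{\Omega},\quad G=\frac{\phi_1(x)}{\Omega}\quad\text{if }k=1;\qquad\quad W_p=\hT_p(x),\quad G=\phi_2(x)\quad\text{if }k=2.
\end{align}
In particular, $G(\xi)\in\mathcal{K}$ for $\xi\in[0,\xi_\star]$.

\begin{lemma}\label{lemma:Sk}
For $k=1,2$,
\begin{align*}
S_k={}&bn\int_0^{\xi_\star}\ln G\,d\xi-\epsilon\vartheta\ln G(\xi_\star)+bcW_1(0)\ln\frac{\sqrt{2\pi}\,\xi_\star}{\nu}
+b\int_0^{\xi_\star}\bigg\{\frac{\frac c\xi W_1+\frac{c-\epsilon\xi}{2}W_2}{G}-\frac{cW_1(0)}{\xi}\bigg\}d\xi\\
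&-\frac{b\kappa\nu}{2}\big(cW_2(0)+cW_1(0)^2+\epsilon W_1(0)\big)+\bigO\Big(\frac{\ln n}{n}\Big).
\end{align*}
\end{lemma}
\begin{proof}
Let $F=\ln(1+hK_n)$, and let $\xi$ range over a bounded set. Each $\xi$-derivative multiplies the integrand in \eqref{def Kn} by $-\epsilon n\ln(1+\epsilon s/n)=\bigO(1)$, so $K_n$, $K_n'$ and $K_n''$ are bounded. So are $h$ and $h'$, by Lemmas \ref{lemma:convex} and \ref{lemma:gauss}. Since $1+hK_n\in\mathcal{K}$, it follows that
\begin{align*}
F=\bigO(h),\qquad F'=\bigO(1),\qquad F''=\bigO(1+h'').
\end{align*}
Thus $\int|F''|\,d\xi=\bigO(1)$ by Lemma \ref{lemma:convex}, and $F=\bigO(e^{-\xi_0/(2\nu)})$ for $\xi\le-\xi_0/2$ by Lemma \ref{lemma:gauss}.

Consider the intervals of length $\frac1{bn}$ centered at those points $\xi_j$ of \eqref{Sk exact} which satisfy $\xi_j\ge-\xi_0$. They tile an interval with endpoints $-\xi_0+\bigO(\frac1n)$ and $\xi_\star-\frac{\epsilon\vartheta}{bn}$. On each of them, the midpoint rule gives $|F(\xi_j)-bn\int F|\le\frac1{8bn}\int|F''|$. Hence
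\begin{align}\label{midpoint}
S_k=bn\int_IF\,d\xi-\epsilon\vartheta F(\xi_\star)+\bigO(n^{-1}).
\end{align}

Expanding the integrand in \eqref{def Kn}, we find
\begin{align}\label{Kn exp}
K_n=K+\frac{\tilde K}{n}+\bigO(n^{-2}),
\end{align}
where
\begin{align*}
K(\xi)=\sum_\ell w_\ell\int_0^{t_\ell}e^{-\xi s}\,ds,\qquad \tilde K(\xi)=-\sum_\ell w_\ell\int_0^{t_\ell}\Big(\epsilon s+\frac{c-\epsilon\xi}{2}s^2\Big)e^{-\xi s}\,ds .
\end{align*}
These functions satisfy
\begin{align}\label{K identities}
1+\xi K=G,\qquad K(0)=W_1(0),\qquad K'(0)=-\frac{W_2(0)}{2},\qquad \frac c\xi K+\xi\tilde K=\frac c\xi W_1+\frac{c-\epsilon\xi}{2}W_2 .
\end{align}
The last identity holds because the integrand on its left side is the $s$-derivative of $\big(\frac c\xi s+\frac{c-\epsilon\xi}2s^2\big)e^{-\xi s}$. By \eqref{Kn exp} and \eqref{Rn}, we have $F(\xi_\star)=\ln G(\xi_\star)+\bigO(\frac1n)$ and, on $I$,
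\begin{align*}
F=\ln(1+hK)+\frac1n\,\frac{\xi_+\tilde K}{1+\xi_+K}+\bigO\Big(\frac{|R_n|}{n}+\frac1{n^2}\Big),\qquad\text{where}\quad\int_I|R_n|\,d\xi=\bigO\Big(\frac{\ln n}{n}\Big).
\end{align*}
Substitute this in \eqref{midpoint}, apply Lemma \ref{lemma:key} to $K$, and use \eqref{K identities}. This gives the stated formula.
\end{proof}

It remains to treat the interaction between the two edges.

\begin{lemma}\label{lemma:S3}
We have
\begin{align*}
S_3=\bigg(\frac{2\ln(\sigma_2/\sigma_1)+\ln\sQ}{4L}-\vartheta\bigg)\ln\sQ+\mathcal{F}_n+\bigO(n^{-1}).
\end{align*}
\end{lemma}
\begin{proof}
For $1\le j\le n$, let $h_{k,j}$ be the value of $h(\xi_j)$ at edge $k$. By \eqref{def h} and $c_2-c_1=2L\sigma_\star$,
\begin{align}\label{qj}
q_j=\frac{h_{1,j}}{h_{2,j}}\,e^{2L(j+\alpha-\sigma_\star n)}=\frac{h_{1,j}}{h_{2,j}}\,e^{2L(j-J-\frac12+\vartheta)}.
\end{align}
Put $\beta=\frac{\ln(\sigma_2/\sigma_1)}{2L}-\vartheta$. We claim that, uniformly for $\ell\ge1$ and $1\le j\le n$,
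\begin{align*}
q_j&=e^{-L(2\ell-1)}\big(e^{-2L\beta}+\bigO(\ell/n)\big), & B_j/A_j&=\sQ^{-1}+\bigO(\ell/n), &&\text{if }j=J+1-\ell,\\
q_j^{-1}&=e^{-L(2\ell-1)}\big(e^{2L\beta}+\bigO(\ell/n)\big), & A_j/B_j&=\sQ+\bigO(\ell/n), &&\text{if }j=J+\ell.
\end{align*}
Indeed, $\xi_j=\xi_\star+\bigO(\ell/n)$ at both edges. If $\ell/n$ is below a small constant, then \eqref{Rn} and \eqref{Kn exp} show that $h_{k,j}$, $A_j$ and $B_j$ are within $\bigO(\ell/n)$ of $\sigma_k/b$, $\phi_1(\sigma_\star)$ and $\phi_2(\sigma_\star)$, and the claim follows from \eqref{qj}. For the other $\ell$, the claim only asserts that the $\bigO$-terms are bounded. This holds by Lemma \ref{lemma:average}, and because $h_{1,j}/h_{2,j}$ increases with $j$ by Lemma \ref{lemma:convex}.

The function $\zeta\mapsto\ln(1+\zeta)$ is $1$-Lipschitz on the right half-plane, and $\sum_{\ell\ge1}\ell e^{-2L\ell}<\infty$. Therefore
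\begin{align*}
S_3=\Pi\Big(\beta+\frac{\ln\sQ}{2L}\Big)-\Pi(\beta)+\bigO(n^{-1}),\qquad \Pi(\zeta):=\sum_{\ell=1}^\infty\sum_{\pm}\ln\big(1+e^{-L(2\ell-1)\pm2L\zeta}\big).
\end{align*}
Jacobi's triple product and the modular transformation of $\theta$ \cite[Chapter 20]{NIST} state, respectively, that
\begin{align*}
e^{\Pi(\zeta)}\prod_{\ell=1}^\infty(1-e^{-2L\ell})=\sum_{\ell\in\mathbb{Z}}e^{-L\ell^2+2L\zeta\ell}=\sqrt{\frac\pi L}\;e^{L\zeta^2}\,\theta\Big(\zeta;\frac{\pi i}{L}\Big).
\end{align*}
In particular, $\theta$ does not vanish at our two values of $\zeta$. Since $\theta$ has period $1$ and $\beta+J+1=\sigma_\star n+\frac12-\alpha+\frac{\ln(\sigma_2/\sigma_1)}{2L}$, we conclude that $S_3=\beta\ln\sQ+\frac{(\ln\sQ)^2}{4L}+\mathcal{F}_n+\bigO(n^{-1})$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We insert Lemmas \ref{lemma:Sk} and \ref{lemma:S3} in \eqref{split}, write $J=\sigma_\star n+\vartheta-\frac12-\alpha$, and pass to the variable $x$ by \eqref{dictionary}. The coefficient of $n$ is
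\begin{align*}
\sigma_\star\ln\Omega+\int_{bc_1}^{\sigma_\star}\ln\frac{\phi_1}{\Omega}\,dx+\int_{\sigma_\star}^{bc_2}\ln\phi_2\,dx=C_1 .
\end{align*}
Next, we have
\begin{align*}
\ln\frac{\sqrt{2\pi}\,\xi_\star}{\nu}=\frac12\ln n-\ln\frac{b\rho_k^b}{\sqrt{2\pi}\,\sigma_k},\qquad \frac{b\kappa\nu}{2}=\frac{\sqrt2\,\mathcal{I}b\rho_k^b}{\sqrt n}.
\end{align*}
So, after summing over $k=1,2$, the third term in Lemma \ref{lemma:Sk} gives $C_2\ln n$ and the third line of $C_3$, and the fifth term gives $C_4/\sqrt n$.

Since $\phi_1'=-\T_1/b$ and $\phi_2'=-\hT_1/b$, the first fraction in the fourth term equals $f-\alpha\phi_1'/\phi_1$ if $k=1$, and $\hat f-\alpha\phi_2'/\phi_2$ if $k=2$. As $\phi_1(bc_1)=\Omega$ and $\phi_2(bc_2)=1$, the fourth terms add up to the second line of $C_3$ plus $\alpha(\ln\Omega-\ln\sQ)$. The second terms add up to $\vartheta(\ln\sQ-\ln\Omega)$.

Apart from $\mathcal{F}_n$ and the error, what remains is
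\begin{align*}
\Big(\vartheta-\frac12-\alpha\Big)\ln\Omega+(\alpha-\vartheta)(\ln\Omega-\ln\sQ)+\bigg(\frac{2\ln(\sigma_2/\sigma_1)+\ln\sQ}{4L}-\vartheta\bigg)\ln\sQ .
\end{align*}
Here $\vartheta$ cancels, and we are left with the first line of $C_3$. This proves \eqref{main}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:average}}\label{app:average}
With $\pi_0=0$ and $\pi_{2m+1}=1$, summation by parts gives
\begin{align*}
1+\sum_{\ell=1}^{2m}\omega_\ell\pi_\ell=\sum_{\ell=1}^{2m+1}(\pi_\ell-\pi_{\ell-1})\,\Omega_\ell ,
\end{align*}
so an average is a convex combination of the $\Omega_\ell$. For $\vec u\in\mathcal{U}$ we have $|\operatorname{Im}(u_\ell+\dots+u_{2m})|\le\frac12$, which gives the formula for $\ln\Omega$. It also shows that all the $\Omega_\ell$, and hence all averages, lie in a fixed convex set $\{\zeta:|\arg\zeta|\le\frac12,\ C^{-1}\le\re\zeta\le C\}$. The quotients of elements of this set form a compact subset of $\{\zeta\ne0:|\arg\zeta|\le1\}$, and we take $\mathcal{K}$ to be its convex hull. \qed

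\section{The Gaussian hazard rate}\label{app:gauss}
We prove \eqref{gauss facts}. Let $H=1/M_0$. Completing the square gives
\begin{align}\label{H erfc}
H(\sqrt2\,v)=\frac{\sqrt2\,e^{-v^2}}{\sqrt\pi\,\mathrm{erfc}(v)},
\end{align}
so $H(y)=\bigO(e^{-y^2/2})$ for $y\le0$. From $e^{-s^2/2}=1-s^2/2+\bigO(s^4)$ we get $M_0=y^{-1}-y^{-3}+\bigO(y^{-5})$, and thus $H=y+y^{-1}+\bigO(y^{-3})$, as $y\to+\infty$. The bounds in \eqref{gauss facts} follow.

Since $U_1=yH-\mathbf{1}_{\{y>0\}}(y^2+1)$, the substitution $y=\sqrt2\,v$, together with \eqref{H erfc} and \eqref{def I}, gives $\int_\R U_1\,dy=2\sqrt2\,\mathcal{I}$. Finally, $M_0'=yM_0-1$ implies $H'=H(H-y)$, which says that $R'=U_1+U_2$ for $y\ne0$. As $R$ is continuous and vanishes at $\pm\infty$, we obtain $\int_\R(U_1+U_2)\,dy=0$. \qed

\end{document}
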